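\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sgn}{Sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title{Finite-time stopping of a vibrating string with dry friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mass on a spring that is damped by dry friction comes to rest after a finite time. A conjecture from the 1970s, attributed to Br\'ezis, asserts the same for the wave equation with dry friction. For the vibrating string it had been confirmed for special initial data. In this paper we prove the conjecture for the string. A solution of finite energy stops in finite time if and only if its initial slope and velocity are bounded. In particular, every strong solution stops. For clamped ends we bound the stopping time with the optimal leading constant. For clamped, free or periodic boundary conditions we give a second bound that does not depend on the length of the string. The proofs rest on a telescoping estimate, obtained by comparing the friction law on parallel characteristics. An example shows that strong solutions need not stop in space dimensions $d\geq4$.
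\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

An elastic body that slides on a rough support is described, in the simplest case, by the inclusion
\begin{equation}\label{eq:wave}
 0\in u_{tt}-\Delta u+\mu\Sgn(u_t)\quad\text{in }(0,\infty)\times\Omega,\qquad u(0)=u_0,\quad u_t(0)=u_1,
\end{equation}
with $u=0$ on $\partial\Omega$. Here $\mu>0$ is the friction threshold, $\Sgn(v)=\{v/|v|\}$ for $v\ne0$, and $\Sgn(0)=[-1,1]$. The friction force is the subdifferential of $\mathcal R(v)=\int_\Omega\mu|v|\dd x$, so \eqref{eq:wave} is a rate-independent system to which inertia has been added. Every admissible $w$ with $|\Delta w|\le\mu$ is an equilibrium. Existence and uniqueness follow from the theory of maximal monotone operators \cite{Bre72,Bre73}, and for convergence to an equilibrium we refer to \cite{Har79}. Our subject is the stopping time
\[
 T_*:=\inf\{\,T\ge0\,;\ u_t(t)=0\text{ for all }t\ge T\,\}\in[0,\infty].
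\]

The conjecture that $T_*<\infty$ dates from the 1970s and is attributed to Br\'ezis, see \cite{Dia05,BCD07}. For the string, that is for $\Omega=(0,L)$, Cabannes \cite{Cab78,Cab81} confirmed it for particular classes of initial data, see also \cite{BC81}. Baji, Cabot and D\'iaz \cite{BCD07} record the case of arbitrary data as open, and we know of no later solution. They study friction laws with an additional viscous part, for which they prove an alternative between stopping and exponential decay and give sufficient conditions for stopping. In finite dimensions a trajectory stops if the limiting force lies in the interior of $\partial\mathcal R(0)$, see \cite{AAC06}.

For \eqref{eq:wave} such a strict inequality cannot be expected. An equilibrium of the string may satisfy $w''=\mu$ on a whole interval. Pulses of nonnegative velocity cross such an interval without any loss, however small they are (Section~\ref{ss:sharp}). One has to exclude that reflections keep producing new pulses of this kind.

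We settle the problem for the string. The threshold may depend on $x$, with $0<\mu_0\le\mu(x)\le\mu_1$. The results are as follows.

\textbf{Clamped ends:} Let $\delta\in[0,\infty]$ be the distance of $(u_0,u_1)$ from the set of equilibria in the norm $\norm{\,|u_0'|+|u_1|\,}_\infty$. Theorem~\ref{thm:clamped} states that every solution of finite energy satisfies
\begin{equation}\label{eq:main1}
 \frac{\delta}{2\mu_1}\le T_*\le\frac{2\delta}{\mu_0}+\frac52L .
\end{equation}
Thus the string stops if and only if $u_0'$ and $u_1$ are bounded. This covers all strong solutions, and nothing is assumed about the limit state. In the upper bound the factor $2$ is optimal and the term proportional to $L$ cannot be omitted.

\textbf{A bound independent of the length:} If each end is clamped or free, or if the string is closed, then
\begin{equation}\label{eq:main2}
 T_*\le\frac{10}{\mu_0}\norm{\,|u_0'|+|u_1|\,}_\infty ,
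\end{equation}
see Theorem~\ref{thm:general}. So small data stop quickly even on a very long string.

\textbf{Higher dimensions:} In Section~\ref{ss:highd} we construct strong solutions on a cube of dimension $d\ge4$ that never stop. The obstruction is the limited regularity of the data. We do not decide the conjecture for strong solutions in dimensions two and three, nor for smooth data in dimensions $d\ge2$.

The key estimate resembles the arc-length estimate of Knees \cite[Proposition~2.3]{Kne17}, see also \cite{MZ14} for estimates of this type. Knees proves that the local minimisation scheme of \cite{EM06}, whose time steps are selected by the solution, ends after finitely many steps. Since $\mathcal R$ is homogeneous of degree one, the flow rule gives an identity at the step where the system moves and an inequality at the preceding step. Their difference has the form
\[
 (\text{new speed})-(\text{old speed})+c\,(\text{length of the step})\le\text{summable terms},
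\]
with a suitably weighted speed, and summation bounds the total length.

If \eqref{eq:wave} is treated in this way at two instants of time, the coercive term is lost. One only finds that $\norm{u_{tt}}_2^2+\norm{u_{tx}}_2^2$ does not increase. We recover a coercive term by taking the difference between two parallel \emph{characteristics}, whose distance is selected by the solution. Let $m(s)$ be the largest value of $|u_t|$ on the characteristic $t-x=2s$. For clamped ends we show that for every $s_0\ge L$ with $m(s_0)>0$ there is an $s_1<s_0$ with
\begin{equation}\label{eq:key}
 m(s_0)-m(s_1)+\mu_0(s_0-s_1)\le0 .
\end{equation}
These steps can only have a finite total length, which gives the upper bound in \eqref{eq:main1}.

The comparison behind \eqref{eq:key} is carried out in Section~\ref{s:comparison}. It uses positive parts of Riemann invariants, a standard tool for quasi-monotone hyperbolic systems \cite{Nat96} and for damped strings \cite{Har09}. The new ingredient is a barrier built from the solution itself. Sections~\ref{s:clamped} and~\ref{s:general} contain the proofs of \eqref{eq:main1} and \eqref{eq:main2}, and Section~\ref{s:examples} contains the examples.

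\subsection{Basic assumptions and estimates}

Let $\Omega=(0,L)$ and let $\mu$ be measurable with
\begin{equation}\label{eq:mu}
 0<\mu_0\le\mu(x)\le\mu_1<\infty .
\end{equation}
Either each end is clamped ($u=0$) or free ($u_x=0$), or the string is closed ($L$-periodic). We reflect $u$ oddly at a clamped end and evenly at a free end, and we always reflect $\mu$ evenly. In all cases this gives a problem on $\T=\R/4L\Z$ with prescribed symmetries. Functions on $\T$ are identified with periodic functions on $\R$.

The operator $(e,v)\mapsto(-v_x,-e_x+\mu\Sgn v)$ with domain $H^1(\T)^2$ is maximal monotone in $L^2(\T)^2$. Indeed, it is the sum of a skew-adjoint operator and the subdifferential of a continuous convex functional. By \cite[Chapters~II and~III]{Bre73} it generates a contraction semigroup, and trajectories that start in the domain are Lipschitz continuous and satisfy the inclusion almost everywhere. We apply this to $(e,v)=(u_x,u_t)$. By uniqueness, the symmetries of the data are preserved.

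For $(u_0,u_1)\in H^1(\T)\times L^2(\T)$ we obtain the \emph{solution of finite energy}. It satisfies $u_x,u_t\in C([0,\infty);L^2(\T))$ and, in the sense of distributions,
\begin{equation}\label{eq:string}
 u_{tt}-u_{xx}+\sigma=0,\qquad\sigma\in\mu\Sgn(u_t)\ \text{ a.e.}
\end{equation}
We call it \emph{strong} if $(u_0,u_1)\in H^2(\T)\times H^1(\T)$. For clamped ends this means $u_0\in H^2(0,L)\cap H^1_0(0,L)$ and $u_1\in H^1_0(0,L)$. For strong solutions $u_{tt}$, $u_{tx}$ and $u_{xx}$ belong to $L^\infty(0,\infty;L^2(\T))$. Hence $u_t$ and $u_x$ are continuous on $[0,\infty)\times\R$ and belong to $H^1$ of every bounded open subset.

We write $v=u_t$. The Riemann invariants $P=u_x-u_t$ and $Q=u_x+u_t$ satisfy
\begin{equation}\label{eq:PQ}
 (\partial_t+\partial_x)P=\sigma,\qquad(\partial_t-\partial_x)Q=-\sigma,\qquad Q-P=2v .
\end{equation}
Let $\mathcal K$ be the set of equilibria, that is, of all $w\in W^{2,\infty}(\T)$ with the prescribed symmetries and $|w''|\le\mu$. For $w\in\mathcal K$ put
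\begin{gather*}
 N_w(t):=\norm{\,|u_x(t)-w'|+|u_t(t)|\,}_\infty=\max\{\norm{P(t)-w'}_\infty,\norm{Q(t)-w'}_\infty\},\\
 \delta:=\inf_{w\in\mathcal K}N_w(0).
\end{gather*}
Then $\delta<\infty$ if and only if $u_0',u_1\in L^\infty$. Part (a) of the next proposition is a version of the known $L^\infty$ estimate for damped strings, compare \cite{Har09}.

\begin{proposition}[Basic estimates]\label{prop:basic}
Let $u$ be a solution of finite energy and let $w\in\mathcal K$.
\begin{itemize}
\item[(a)] If $u$ is strong, then $N_w(t)\le N_w(0)$ for all $t\ge0$.
\item[(b)] There are strong solutions $u^j$, with corresponding quantities $N_w^j$, such that $N^j_w(0)\le N_w(0)$ and $u^j_t(t)\to u_t(t)$ in $L^2(\T)$ for all $t\ge0$.
\item[(c)] We have $\delta\le2\mu_1T_*$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $k=N_w(0)$. By \eqref{eq:PQ},
\[
 \frac{\mathrm d}{\mathrm dt}\int_\T(P-w'-k)^++(Q-w'-k)^+\dd x=\int_\T(\sigma-w'')\big(\mathbf 1_{\{P-w'>k\}}-\mathbf 1_{\{Q-w'>k\}}\big)\dd x .
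\]
Where the last factor is positive, $v<0$ and $\sigma=-\mu\le w''$. Where it is negative, $v>0$ and $\sigma=\mu\ge w''$. So the right-hand side is nonpositive, and $P-w'\le k$, $Q-w'\le k$ for all times. The lower bounds follow by considering $(-u,-w)$.

(b) Convolve $u_0-w$ and $u_1$ with even nonnegative mollifiers, and add $w$ to the first function again. This preserves the symmetries and does not increase $N_w(0)$. The convergence follows from the contraction property.

(c) Suppose that $T_*<\infty$ and let $w_*=u(T_*)$. Then $w_*\in\mathcal K$ by \eqref{eq:string}, and $P(T_*)=Q(T_*)=w_*'$. By \eqref{eq:PQ}, the functions $P-w_*'$ and $Q-w_*'$ solve transport equations with right-hand sides $\pm(\sigma-w_*'')$, which are bounded by $2\mu_1$. Integrating backwards from $T_*$ gives $N_{w_*}(0)\le2\mu_1T_*$.
\end{proof}

\section{An estimate relying on the comparison of characteristics}\label{s:comparison}

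In this section $u$ is a strong solution. We use the characteristic coordinates
\[
 s=\tfrac12(t-x),\qquad r=\tfrac12(t+x),
\]
so that $t=r+s$, $x=r-s$, $\partial_r=\partial_t+\partial_x$ and $\partial_s=\partial_t-\partial_x$. With $M(x)=\int_0^x\mu(y)\dd y$ we define
\[
 p:=P-M,\qquad q:=Q-M,\qquad n:=\mu-\sigma .
\]
From now on $p,q,n$ and $v=\frac12(q-p)$ are regarded as functions of $(s,r)$ on the half-plane $r+s\ge0$. Almost everywhere, \eqref{eq:PQ} and the friction law give
\begin{gather}
 \partial_rp=-n,\qquad\partial_sq=n,\label{eq:pq}\\
 0\le n\le2\mu_1,\qquad n=0\ \text{ on }\{p<q\},\qquad n\ge2\mu_0\ \text{ on }\{p>q\}.\label{eq:n}
\end{gather}
We need these relations on individual characteristics.

\begin{lemma}\label{lem:lines}
For every $s$ the function $p(s,\cdot)$ is Lipschitz continuous and nonincreasing. It is constant on intervals where $v>0$, and its derivative is at most $-2\mu_0$ almost everywhere on intervals where $v<0$. For every $r$ the function $q(\cdot,r)$ is nondecreasing, and it is constant on intervals where $v>0$.
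\end{lemma}

\begin{proof}
By \eqref{eq:pq}, \eqref{eq:n} and Fubini's theorem the assertions hold on almost every line. They are bounds for the increments of $p$ and $q$ along compact segments in $\{r+s>0\}$. If $v$ has a strict sign on such a segment, it has the same sign on all nearby parallel segments. Since $p$ and $q$ are continuous, the bounds pass to every line.
\end{proof}

The next proposition is the central step. It subtracts the equation on a characteristic $s=s_1$ from the equation on the later ones.

\begin{proposition}[Difference estimate]\label{prop:diff}
Let $s_1<s_0$, $k\ge2\mu_0(s_0-s_1)$ and $c\in\R\cup\{+\infty\}$. For $s_1\le s\le s_0$ and $r\ge-s_1$ put
\begin{equation}\label{eq:barrier}
 \psi(s,r):=\min\{c,\ p(s_1,r)+2\mu_0(s-s_1)-k\},\qquad A:=(\psi-p)^+,\qquad B:=(\psi-q)^+ .
\end{equation}
Then $A$ and $B$ are continuous, they belong to $H^1$ of every bounded open subset of this half-strip, and
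\begin{equation}\label{eq:div}
 \partial_rA+\partial_sB\le0\qquad\text{almost everywhere.}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lines} the function $\psi$ is Lipschitz continuous, which gives the stated regularity. Let $n_1(r):=-\frac{\mathrm d}{\mathrm dr}p(s_1,r)\ge0$. Almost everywhere,
\begin{equation}\label{eq:gradpsi}
 (\partial_s\psi,\partial_r\psi)=(0,0)\qquad\text{or}\qquad(\partial_s\psi,\partial_r\psi)=(2\mu_0,-n_1(r)).
\end{equation}
The chain rule and \eqref{eq:pq} yield
\[
 \partial_rA+\partial_sB=\mathbf 1_{\{A>0\}}(\partial_r\psi+n)+\mathbf 1_{\{B>0\}}(\partial_s\psi-n).
\]
This expression vanishes where $A=B=0$. Three cases remain.

If $A>0=B$, then $p<\psi\le q$. Hence $n=0$, and the expression equals $\partial_r\psi\le0$.

If $B>0=A$, then $q<\psi\le p$. Hence $n\ge2\mu_0\ge\partial_s\psi$.

If $A>0$ and $B>0$, then $n$ cancels and the expression equals $\partial_r\psi+\partial_s\psi$. The monotonicity of $q(\cdot,r)$ and the assumption on $k$ give
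\[
 q(s_1,r)\le q(s,r)<\psi(s,r)\le p(s_1,r).
\]
Thus $v(s_1,r)<0$. For almost every such $r$ we have $n_1(r)\ge2\mu_0$ by Lemma~\ref{lem:lines}, and \eqref{eq:gradpsi} shows that $\partial_r\psi+\partial_s\psi\le0$.
\end{proof}

\section{The string with clamped ends}\label{s:clamped}

Let both ends be clamped. For a strong solution we then have $v=0$ on the lines $r=s$ and $r=s+L$, and the function
\[
 m(s):=\max\{\,|v(s,r)|\,;\ s\le r\le s+L\,\},\qquad s\ge0,
\]
is continuous.

\begin{proposition}[One-step estimate]\label{prop:step}
Let $u$ be a strong solution. For every $s_0\ge L$ with $m(s_0)>0$ there is an $s_1\in(s_0-L,s_0)$ such that \eqref{eq:key} holds.
\end{proposition}

\begin{proof}
After replacing $u$ by $-u$ if necessary, we find $r_0\in(s_0,s_0+L)$ with $v(s_0,r_0)=m(s_0)$. Since $v(r_0-L,r_0)=0$, the function $v(\cdot,r_0)$ has a largest zero $s_1$ below $s_0$, and
\[
 0\le s_0-L<r_0-L\le s_1<s_0 .
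\]
On $(s_1,s_0]\times\{r_0\}$ we have $v>0$. Lemma~\ref{lem:lines} therefore gives
\begin{equation}\label{eq:active}
 p(s_1,r_0)=q(s_1,r_0)=q(s_0,r_0)=p(s_0,r_0)+2m(s_0).
\end{equation}

We apply Proposition~\ref{prop:diff} with $c=+\infty$ and
\[
 k:=2\max\{\mu_0(s_0-s_1),\,m(s_1)\}.
\]
Integration of \eqref{eq:div} over the trapezoid $\{s_1<s<s_0,\ s<r<r_0\}$ yields
\[
 \int_{s_1}^{s_0}A(s,r_0)\dd s+\int_{s_0}^{r_0}B(s_0,r)\dd r+\int_{s_1}^{s_0}(B-A)(s,s)\dd s\le\int_{s_1}^{r_0}B(s_1,r)\dd r .
\]
The third integral vanishes because $p=q$ at the clamped end $r=s$. On the right-hand side we have $s_1\le r\le r_0\le s_1+L$, so that $B(s_1,r)=(-2v(s_1,r)-k)^+=0$. It follows that $A(\cdot,r_0)=0$ on $[s_1,s_0]$. In particular $\psi(s_0,r_0)\le p(s_0,r_0)$, which by \eqref{eq:active} means
\[
 m(s_0)+\mu_0(s_0-s_1)\le\max\{\mu_0(s_0-s_1),\,m(s_1)\}.
\]
Since $m(s_0)>0$, the maximum must be $m(s_1)$.
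\end{proof}

\begin{theorem}\label{thm:clamped}
Assume \eqref{eq:mu} and let both ends be clamped. Let $u$ be the solution with data $(u_0,u_1)\in H^1_0(0,L)\times L^2(0,L)$. Then $T_*<\infty$ if and only if $u_0',u_1\in L^\infty(0,L)$. In this case
\begin{equation}\label{eq:decay1}
 \norm{u_t(t)}_\infty\le\Big(\delta+\frac54\mu_0L-\frac{\mu_0}2\,t\Big)^+\qquad\text{for all }t\ge0,
\end{equation}
and \eqref{eq:main1} holds. In particular, every strong solution reaches an equilibrium in finite time.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:basic}(c) gives the lower bound in \eqref{eq:main1} and shows that bounded data are necessary.

Let the data be bounded, let $w\in\mathcal K$ and put $N=N_w(0)$. Suppose first that $u$ is strong. Then $|v|\le N$ by Proposition~\ref{prop:basic}(a). Proposition~\ref{prop:step} and Lemma~\ref{lem:sum} give
\[
 m(s)\le(N+\mu_0(L-s))^+\qquad\text{for }s\ge0.
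\]
For $0\le x\le L/2$ and $t\ge x$ we take $s=(t-x)/2$ and obtain
\[
 |u_t(t,x)|\le\Big(N+\frac54\mu_0L-\frac{\mu_0}2\,t\Big)^+ .
\]
For $t<x\le L/2$ this follows from $|v|\le N$. The reflection $x\mapsto L-x$ gives the same bound for $L/2\le x\le L$.

By Proposition~\ref{prop:basic}(b) the bound extends to solutions of finite energy. Taking the infimum over $w$ proves \eqref{eq:decay1}, and with it the upper bound in \eqref{eq:main1}.
\end{proof}

\begin{remark}
The theorem also covers a static load $\ell\in L^2(0,L)$ and different thresholds $\mu_\pm(x)$ for the two directions of motion. One puts $\mu=\frac12(\mu_++\mu_-)$ and subtracts from $u$ the solution $z\in H^1_0(0,L)$ of $-z''=\ell-\frac12(\mu_+-\mu_-)$. It further applies to radial solutions of \eqref{eq:wave} in a shell $0<\rho_0<\rho<\rho_1$ in $\R^3$, because $\rho u$ solves the string equation with threshold $\rho\mu$.
\end{remark}

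\section{A bound that is independent of the length}\label{s:general}

We now admit all the boundary conditions introduced above. In Section~\ref{s:clamped} a gain in the variable $s$ was enough, because $|r-s|\le L$. Here we need a gain that controls the step in both characteristic variables.

Let $u$ be a strong solution, let $K>0$ satisfy $\norm{\,|u_0'|+|u_1|\,}_\infty\le K$, and put $\Lambda:=2K/\mu_0$. Proposition~\ref{prop:basic}(a) with $w=0$ gives $|P|,|Q|\le K$. Since $M'\ge\mu_0$, any two points $X,Y$ of the half-plane, with space coordinates $x(X)$ and $x(Y)$, satisfy
\begin{equation}\label{eq:far}
 x(Y)-x(X)\ge\Lambda\quad\Longrightarrow\quad\min\{p(X),q(X)\}\ge\max\{p(Y),q(Y)\}.
\end{equation}

\begin{definition}
Fix two levels $l<h$. A \emph{frame} consists of a \emph{corner} $(s,r)$ with $s+r\ge0$ and of two lengths $\alpha,\beta>0$ such that
\[
 p(s,r)\ge h,\qquad q(s,r)\le l,\qquad p(s+\alpha,r)\le l,\qquad q(s,r+\beta)\ge h .
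\]
Its \emph{time} is $s+r$ and its \emph{size} is $\max\{\alpha,\beta\}$.
\end{definition}

By \eqref{eq:far}, every frame has size less than $\Lambda$.

\begin{lemma}\label{lem:frame}
Consider a frame of time $t\ge\Lambda$ and size $\lambda$. Then there are $\tau\in[0,\Lambda]$ and a frame for the same levels, of time $t-\tau$ and size at least $\tau$, whose corner $Y$ satisfies
\[
 p(Y)-q(Y)\ge h-l+2\mu_0\lambda .
\]
\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ exchanges $s$ with $r$ and $\alpha$ with $\beta$. It replaces $(p,q,l,h)$ by $(-q,-p,-h,-l)$ and maps frames to frames. We may therefore assume $\lambda=\alpha$.

Let $(s_1,r_0)$ be the corner and put $s_0=s_1+\alpha$. The function
\[
 \theta(r):=\min\{\,p(s,r)\,;\ s_1\le s\le s_0\,\},\qquad r_0-\Lambda\le r\le r_0,
\]
is continuous and nonincreasing. We have $\theta(r_0)\le l$, while $\theta(r_0-\Lambda)\ge p(s_1,r_0)\ge h$ by \eqref{eq:far}. Given $c\in(l,h)$, choose $r_*\in(r_0-\Lambda,r_0)$ with $\theta(r_*)=c$.

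We apply Proposition~\ref{prop:diff} with this $c$ and with $k=h-c+2\mu_0\alpha$. Since $\psi\le c$, we have $A(\cdot,r_*)=0$. Moreover $\psi(s_0,r_0)=c>p(s_0,r_0)$, so that $A(s_0,r_0)>0$. Integration of \eqref{eq:div} over $(s_1,s_0)\times(r_*,r_0)$ gives
\[
 0<\int_{s_1}^{s_0}A(s,r_0)\dd s+\int_{r_*}^{r_0}B(s_0,r)\dd r\le\int_{r_*}^{r_0}B(s_1,r)\dd r .
\]
Hence $B(s_1,r_c)>0$ for some $r_c\in[r_*,r_0]$. At this point
\[
 q(s_1,r_c)<c,\qquad(p-q)(s_1,r_c)>h-c+2\mu_0\alpha,\qquad\theta(r_c)\le c .
\]
Let $r_1\in[r_0-\Lambda,r_0]$ be an accumulation point of $r_c$ as $c\downarrow l$. Put $Y=(s_1,r_1)$ and $\tau=r_0-r_1$. Then
\[
 q(Y)\le l,\qquad p(Y)-q(Y)\ge h-l+2\mu_0\alpha,\qquad\theta(r_1)\le l .
\]
Also $p(Y)\ge p(s_1,r_0)\ge h$. The minimum $\theta(r_1)$ is therefore attained at some $s_1+\alpha'$ with $\alpha'>0$. The corner $Y$ and the lengths $\alpha'$ and $\beta+\tau$ form the required frame.
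\end{proof}

\begin{proposition}[One-step estimate]\label{prop:step2}
For every $t_0\ge3\Lambda$ with $u_t(t_0)\neq0$ there is a $t_1\in[0,t_0)$ such that
\[
 \norm{u_t(t_0)}_\infty-\norm{u_t(t_1)}_\infty+\frac{\mu_0}4(t_0-t_1)\le0 .
\]
\end{proposition}

\begin{proof}
After replacing $u$ by $-u$ if necessary, we find $X=(s_0,r_0)$ with $s_0+r_0=t_0$ and $v(X)=\norm{u_t(t_0)}_\infty$. We use the levels $l=p(X)$ and $h=q(X)$, so that $h-l=2v(X)$.

If $v$ were positive on $[s_0-\Lambda,s_0]\times\{r_0\}$, Lemma~\ref{lem:lines} would give $q(s_0-\Lambda,r_0)=h>p(X)$, contrary to \eqref{eq:far}. So there is a smallest $\alpha\in(0,\Lambda]$ with $v(s_0-\alpha,r_0)=0$. Likewise there is a smallest $\beta\in(0,\Lambda]$ with $v(s_0,r_0-\beta)=0$. By Lemma~\ref{lem:lines},
\[
 p=q=h\ \text{ at }(s_0-\alpha,r_0),\qquad p=q=l\ \text{ at }(s_0,r_0-\beta).
\]
By the monotonicity of $p$ and $q$, the corner $(s_0-\alpha,r_0-\beta)$ and the lengths $\alpha,\beta$ form a frame. If we write its time as $t_0-D$ and its size as $\lambda$, then
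\begin{equation}\label{eq:inv}
 0<D\le2\lambda .
\end{equation}

Consider any frame with \eqref{eq:inv}. Since $\lambda<\Lambda$, its time is at least $\Lambda$. Lemma~\ref{lem:frame} provides a new frame of time $t_0-D-\tau$ and size $\lambda'\ge\tau$, whose corner satisfies
\[
 |v(Y)|\ge v(X)+\mu_0\lambda .
\]
If $\tau\le D$, then $D+\tau\le4\lambda$, and $t_1=t_0-D-\tau$ has the required property. If $\tau>D$, then $2D<D+\tau\le2\lambda'$. In this case the new frame again satisfies \eqref{eq:inv}, with $D$ at least doubled, and we repeat the step. Since \eqref{eq:inv} implies $D<2\Lambda$, the first case occurs after finitely many steps.
\end{proof}

\begin{theorem}\label{thm:general}
Assume \eqref{eq:mu}. Let each end be clamped or free, or let the string be closed. A solution of finite energy satisfies $T_*<\infty$ if and only if $K:=\norm{\,|u_0'|+|u_1|\,}_\infty<\infty$. In this case
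\begin{equation}\label{eq:decay2}
 \norm{u_t(t)}_\infty\le\Big(\frac52K-\frac{\mu_0}4\,t\Big)^+\qquad\text{for all }t\ge0,
\end{equation}
and hence $T_*\le10K/\mu_0$.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop:basic}(c), and the case $K=0$ is trivial. Let $0<K<\infty$. For a strong solution whose data are bounded by $K$, the function $t\mapsto\norm{u_t(t)}_\infty$ is continuous and bounded by $K$. By Proposition~\ref{prop:step2} we may apply Lemma~\ref{lem:sum} with $\kappa=\mu_0/4$ and $\Theta=3\Lambda=6K/\mu_0$. This gives \eqref{eq:decay2}. Proposition~\ref{prop:basic}(b) with $w=0$ extends the bound to solutions of finite energy.
\end{proof}

\begin{remark}
The bound \eqref{eq:decay2} also holds for the infinite string with $u_0',u_1\in L^\infty(\R)$. Indeed, by the local energy inequality for differences, its solution agrees on $\{|x|+t<R\}$ with the solution on $(-R,R)$ with free ends, and $R$ is arbitrary.
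\end{remark}

\section{Examples}\label{s:examples}

In this section $\mu\equiv1$ and the boundary is clamped.

\subsection{Optimality of the bound for clamped ends}\label{ss:sharp}

Let $u_0=0$ and $u_1\equiv a>0$, so that $\delta=a$. Let $\varphi$ solve the undamped wave equation with clamped ends and data $(0,1)$. D'Alembert's formula gives
\[
 \varphi(t+L,x)=-\varphi(t,L-x),\qquad\norm{\varphi_t(t)}_{L^1(0,L)}=|L-2t|\quad\text{for }0\le t\le L .
\]
Let $j$ be the smallest integer with $jL\ge T_*$. At time $jL$ both $u_t$ and $\varphi$ vanish. The polarised energy identity therefore yields
\[
 aL=-\Big[\int_0^Lu_t\varphi_t+u_x\varphi_x\dd x\Big]_{t=0}^{t=jL}=\int_0^{jL}\!\!\int_0^L\sigma\varphi_t\dd x\dd t\le\frac{jL^2}2 .
\]
Together with Theorem~\ref{thm:clamped} this gives
\[
 2\delta-L\le T_*\le2\delta+\tfrac52L .
\]
Since $a$ is arbitrary, the factor $2$ in the upper bound of \eqref{eq:main1} cannot be lowered.

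Next let $0<\eta<L$. Choose a smooth nonincreasing function $f$ with $f=1$ on $(-\infty,0]$ and $f=0$ on $[\eta,\infty)$. For $\varepsilon>0$ and $0\le t\le L-\eta$ put
\[
 u(t,x)=\tfrac12x(x-L)+\varepsilon\big(f(x-t)-1+x/L\big).
\]
This function vanishes at both ends, has $u_t\ge0$ and solves \eqref{eq:string} with $\sigma\equiv1$. Hence $T_*\ge L-\eta$ for every $\varepsilon>0$, although $\delta\to0$ as $\varepsilon\to0$. So \eqref{eq:main1} needs a term proportional to $L$.

\subsection{Additional viscous damping}

The theorems concern pure dry friction, and they fail if a large viscous term is added, as is known from \cite{BCD07}. On $(0,\pi)$ the function $u=\frac12x(x-\pi)-e^{-t}\sin x$ solves $0\in u_{tt}-u_{xx}+\Sgn(u_t)+2u_t$ and never stops. We do not treat small viscous terms here.

\subsection{Strong solutions that never stop in dimensions $d\ge4$}\label{ss:highd}

The construction uses the frequency boxes of Knapp's classical example from Fourier restriction theory.

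\begin{proposition}
Let $d\ge4$ and $\Omega=(0,\pi)^d$. There is a $g\in H^1_0(\Omega)$ such that the strong solution of \eqref{eq:wave} with data $(0,g)$ has $T_*=\infty$.
\end{proposition}

\begin{proof}
For $j\ge1$ let $N_j=2^j$ and $E_j=(N_j^2,2N_j^2)\times(N_j,2N_j)^{d-1}$. These boxes are disjoint. For $k\in\N^d$ put $g_k=jN_j^{-d-1}$ if $k\in E_j$ for some $j$, and $g_k=0$ otherwise. Since
\[
 \sum_k|k|^2g_k^2\le C\sum_jj^2N_j^{3-d}<\infty,
\]
the function $g=\sum_kg_k\prod_{i=1}^d\sin(k_ix_i)$ belongs to $H^1_0(\Omega)$.

Suppose that $T:=T_*<\infty$. We extend $u$, $g$ and $\sigma=\Delta u-u_{tt}$ oddly and $2\pi$-periodically in each variable. Then $|\sigma|\le1$, and $\sigma_\infty:=\Delta u(T)$ also satisfies $|\sigma_\infty|\le1$. For $k\in\Z^d\setminus\{0\}$ the combination $Z=\hat u_t(t,k)+\mathrm i|k|\hat u(t,k)$ of Fourier coefficients solves $Z'=\mathrm i|k|Z-\hat\sigma$. Hence
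\begin{equation}\label{eq:duhamel}
 \hat g(k)=\int_0^Te^{-\mathrm i|k|t}\hat\sigma(t,k)\dd t-\mathrm i|k|^{-1}e^{-\mathrm i|k|T}\hat\sigma_\infty(k).
\end{equation}

For $b\in C_c^\infty(\R^d)$ and bounded periodic $f$ we have
\[
 \Big|\sum_{k\in\Z^d}b(k)\hat f(k)\Big|\le C\,\|\hat b\|_{L^1(\R^d)}\norm f_\infty .
\]
The norm $\|\hat b\|_{L^1}$ is unchanged if $b$ is composed with an invertible linear map or multiplied by $e^{\mathrm itk_1}$. Fix a nonzero $\chi\in C_c^\infty((1,2)^d)$ with $\chi\ge0$. Write $k=(N_j^2\xi_1,N_j\xi')$ and put $\chi_j(k)=\chi(\xi)$. The functions $|k|^{-1}$ and
\[
 |k|-k_1=\frac{|\xi'|^2}{\xi_1+\sqrt{\xi_1^2+N_j^{-2}|\xi'|^2}}
\]
and all their $\xi$-derivatives are bounded on $(1,2)^d$, uniformly in $j$. So the Fourier transforms of $\chi_je^{-\mathrm i|k|t}$ and $\chi_j|k|^{-1}e^{-\mathrm i|k|t}$ are bounded in $L^1(\R^d)$, uniformly in $j$ and $t\in[0,T]$. By \eqref{eq:duhamel}, the sums $\sum_k\chi_j(k)\hat g(k)$ are bounded in $j$. On the other hand,
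\[
 \Big|\sum_k\chi_j(k)\hat g(k)\Big|=2^{-d}jN_j^{-d-1}\sum_k\chi_j(k)=2^{-d}j\Big(\int\chi\dd\xi+o(1)\Big)\to\infty ,
\]
which is a contradiction.
\end{proof}

\appendix

\section{A summation lemma}

The steps in Propositions~\ref{prop:step} and~\ref{prop:step2} may be arbitrarily short. The following lemma sums them nevertheless.

\begin{lemma}\label{lem:sum}
Let $f:[0,\infty)\to[0,N]$ be continuous and let $\kappa,\Theta>0$. Assume that for every $y_0\ge\Theta$ with $f(y_0)>0$ there is a $y_1\in[0,y_0)$ with
\[
 f(y_0)-f(y_1)+\kappa(y_0-y_1)\le0 .
\]
Then $f(y)\le(N+\kappa(\Theta-y))^+$ for all $y\ge0$.
\end{lemma}

\begin{proof}
Let $f(y)>0$. The set $J=\{\,z\in[0,y]\,;\ f(z)+\kappa z\ge f(y)+\kappa y\,\}$ is compact and contains $y$. Its smallest element $y_0$ satisfies $f(y_0)\ge f(y)>0$. If $y_0\ge\Theta$, the assumption would provide a smaller element of $J$. Hence $y_0<\Theta$, and $f(y)+\kappa y\le f(y_0)+\kappa y_0\le N+\kappa\Theta$.
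\end{proof}

\end{document}
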